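\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Generic piecewise regularity for a 1-Laplacian problem]{Generic piecewise regularity for a 1-Laplacian problem with a total variation term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the structure of the solutions to problem
\[
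\begin{cases}
-\Delta_1u+g(u)|Du|=f&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\]
where $\Omega\subset\R^N$ is a smooth bounded domain, $2\le N\le7$, and $g$ is a positive function that may be singular at the origin. The level sets of $u$ evolve by a forced inverse mean curvature flow, and $u$ has a plateau whenever this flow jumps. Even for a smooth datum there can be infinitely many plateaus and uncountably many critical levels. We prove that this behaviour is exceptional. For an open and dense set of positive data $f\in C^1(\overline\Omega)$, which does not depend on $g$, the solution has finitely many plateaus, and between them it is classical and has no critical points. No convexity or star-shapedness is assumed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article describes the solutions to problem
\begin{equation}\label{Pg}
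\begin{cases}
-\Delta_1u+g(u)|Du|=f&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Delta_1u=\dv(Du/|Du|)$, the datum $f$ is positive, and $g\colon(0,\infty)\to(0,\infty)$ is continuous and integrable near zero. If $\Gamma(s)=\int_0^sg$, the change of unknown $u\mapsto\Gamma(u)$ turns \eqref{Pg} into
\begin{equation}\label{P}
\begin{cases}
-\Delta_1u+|Du|=f&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}

Problem \eqref{P} was introduced by Maz\'on and Segura de Le\'on \cite{MS}, who obtained a unique bounded solution for nonnegative $f\in L^q(\Omega)$ with $q>N$. Data in $L^{N,\infty}(\Omega)$ and in $L^1(\Omega)$ were treated in \cite{LS1,LS2}, and a singular factor $h(u)$ multiplying $f$ was added in \cite{BOP}. Recently, Mart\'inez Aparicio \cite{MA} proved existence and comparison results when both $g$ and $h$ are singular. These works produce $BV$ functions whose gradient has no jump part. They do not say what a solution looks like when the data are regular.

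An answer is suggested by the geometric origin of the equation. Where $u$ is smooth and $\nabla u\neq0$, \eqref{P} says that the boundary of $\{u>t\}$ moves inwards with speed $1/(f-H)$, where $H$ is its mean curvature. This is a forced version of the inverse mean curvature flow. Huisken and Ilmanen \cite{HI1} describe their weak solutions by a well-known heuristic: the surface moves smoothly while it solves a one-sided minimization problem, jumps to a competitor when one appears, and then resumes its smooth motion. Each jump is a plateau of $u$, that is, a level set of positive volume.

The general theory of \cite{HI1} gives much less than this picture. The solution is Lipschitz, its level surfaces are $C^{1,\alpha}$ in dimension $N\le7$, and the jumps are countable. Smoothness holds for a short time after a smooth, strictly mean convex, strictly minimizing surface \cite[Lemma 2.4]{HI1}. It also holds once the surfaces are star-shaped, and hence for large times; see \cite{HI2} for Euclidean space and \cite{SZ,Ha,GWZ} for other settings. These results do not control the number of jumps, and in fact the picture fails in general. In Section~\ref{sec:comments} we give a smooth datum for which the solution to \eqref{P} has infinitely many plateaus and uncountably many critical levels.

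We prove that the heuristic picture is correct for generic data. For an open and dense set of positive $f\in C^1(\overline\Omega)$, the solution to \eqref{P} has finitely many plateaus and is classical between them. We are not aware of an earlier generic finiteness theorem for the jumps of a flow of this type.

The proof has two parts. First, we isolate the obstruction to regularity: a level surface on which $f-H$ vanishes on a piece that is not strictly stable. If there is no such surface, the solution is piecewise classical. Second, we remove the obstruction by a small change of $f$. The usual route to generic nondegeneracy is the Sard--Smale theorem, as in \cite{Wh}. It is not directly available here, because a level surface depends on the whole previous evolution, which may contain infinitely many jumps. Instead, we follow the flow and modify $f$ ahead of it whenever it is about to degenerate, so as to force a jump of definite size. The main point is to shape these modifications so that their sum is small in $C^1$, however many of them are needed.

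The article is arranged as follows. Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:main} states the results. Section~\ref{sec:states} establishes the basic properties of the level sets. The regularity criterion is proved in Section~\ref{sec:reg} and its genericity in Section~\ref{sec:gen}. Section~\ref{sec:comments} contains the example and some open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and concept of solution}

From now on $\Omega\subset\R^N$ is a bounded domain with $C^\infty$ boundary and $2\le N\le7$. We endow
\[
\X=\{f\in C^1(\overline\Omega):\min f>0\}
\]
with the $C^1$ topology, and we extend its elements to $\R^N$ by a fixed bounded linear operator. Sets that differ by a null set are identified, and $P(A)$ is the perimeter of $A$ in $\R^N$. For a bounded function $\sigma$ we put
\[
\Phi_\sigma(A)=P(A)-\int_A\sigma .
\]
This functional is lower semicontinuous in $L^1$ and submodular:
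\begin{equation}\label{submod}
\Phi_\sigma(A\cup B)+\Phi_\sigma(A\cap B)\le\Phi_\sigma(A)+\Phi_\sigma(B).
\end{equation}
A \emph{minimizer of $\Phi_\sigma$ in $A$} is a minimizer among the subsets of $A$. One always exists if $A$ is bounded. We often use that, for $B\subset A$,
\begin{equation}\label{shift}
\Phi_{\sigma+p}(B)-\Phi_{\sigma+p}(A)=\Phi_\sigma(B)-\Phi_\sigma(A)+\int_{A\setminus B}p .
\end{equation}

For the pairing $(z,Du)$, the normal trace and the Green formula we refer to \cite{An} and \cite[Section 2]{MA}.

\begin{defin}\label{def:sol}
Let $D$ be a bounded open set with Lipschitz boundary and let $0<f\in L^\infty(D)$. A nonnegative $u\in BV(D)\cap L^\infty(D)$ is a \emph{solution} to \eqref{P} in $D$ if it has zero trace, $D^ju=0$, and there is $z\in L^\infty(D)^N$ with $|z|\le1$ such that $-\dv z+|Du|=f$ and $(z,Du)=|Du|$ as measures.
\end{defin}

\begin{theorem}[\cite{MS}; see also \cite{LS2,MA}]\label{th:wp}
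For such $D$ and $f$ there is exactly one solution.
\end{theorem}

Testing the equation with $\theta(u)$, where $\theta$ is Lipschitz and nondecreasing with $\theta(0)=0$, and using the coarea formula, one gets
\begin{equation}\label{level}
\Phi_f(\{u>t\})=-|Du|(\{u>t\})\qquad\text{for a.e. }t>0 .
\end{equation}

\subsection{Almost minimizing sets}

Let $\K_\Lambda$ be the family of sets $A\subset\Omega$ such that $P(A)\le P(B)+\Lambda|A\triangle B|$ for every bounded $B\subset\R^N$. It contains $\Omega$ if $\Lambda$ is large. Since $N\le7$, the regularity theory of almost minimizers \cite[Chapters 21, 26 and 28]{Ma} gives the following facts.
\begin{itemize}
\item Each $A\in\K_\Lambda$ has an open representative, which we always use. Its boundary is a $C^{1,\gamma}$ hypersurface with weak mean curvature $|H|\le\Lambda$. Our convention is that balls have $H>0$.
\item $\K_\Lambda$ is compact in $L^1$. Convergence in $\K_\Lambda$ implies that the boundaries converge in the Hausdorff sense and as $C^1$ graphs. In particular, the empty set is isolated.
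\end{itemize}

We call $A\subset\Omega$ a \emph{$\Lambda$-obstacle} if $P(B\cap A)\le P(B)+\Lambda|B\setminus A|$ for every bounded $B$. By submodularity, the elements of $\K_\Lambda$ are $\Lambda$-obstacles. Comparing a minimizer with $B\cap A$, we see that
\begin{equation}\label{obst}
\text{if $A$ is a $\Lambda$-obstacle and $|\sigma|\le\Lambda$, every minimizer of $\Phi_\sigma$ in $A$ belongs to }\K_\Lambda .
\end{equation}

\subsection{Graph coordinates}\label{sub:graph}

Let $A\in\K_\Lambda$ be nonempty. Using the flow of a smooth field transversal to $\partial A$, we identify a neighbourhood $\mathcal N$ of $\partial A$ with $\Sigma\times(-3,3)$, where $\Sigma$ is a closed Riemannian manifold, possibly disconnected. After reparametrizing the fibres and rescaling the metric of $\Sigma$, we may assume that $dx=dy\,dr$ and
\[
A\cap\mathcal N=\{(y,r):r>\phi(y)\},\qquad|\phi|<\tfrac12 .
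\]
We call this a \emph{chart}. A set that has this form for some function $\phi$ and agrees with $A$ outside $\mathcal N$ is called a \emph{graph}, and we identify it with $\phi$. Larger functions correspond to smaller sets. For graphs,
\[
\Phi_f(\phi)=\text{const}+\int_\Sigma\Big(J(y,\phi,\nabla\phi)+\int_0^{\phi}f(y,r)\,dr\Big)dy .
\]
The area integrand $J(y,r,p)$ is smooth and positive, and $J_{pp}$ is positive definite. Moreover, $J_{pp}$, $J_{pr}$ and $J_{rr}/(1+|p|)$ are bounded. The first variation of $\Phi_f$ is $w\mapsto\int_\Sigma qw$, where
\[
q=q_f[\phi]=-\dv J_p+J_r+f=f-H .
\]
The second variation is the quadratic form
\[
Q(w)=\int_\Sigma J_{pp}\nabla w\cdot\nabla w+2wJ_{pr}\cdot\nabla w+(J_{rr}+f_r)w^2 .
\]
Its coefficients depend only on $\phi$, $\nabla\phi$ and $f_r(y,\phi)$.

By elliptic regularity \cite[Theorems 13.1 and 9.11]{GT}, bounds for $\|\phi\|_{C^1}$ and $\|H\|_\infty$ give a bound for $\phi$ in every $W^{2,p}$, $p<\infty$, and hence in $C^{1,1/2}$. By compactness, there is $\delta=\delta(\Lambda,\Omega)>0$ with the following property:
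\begin{equation}\label{delta}
\begin{gathered}
\text{each nonempty $A\in\K_\Lambda$ has a chart in which all $B\in\K_\Lambda$ with $|A\triangle B|\le2\delta$}\\
\text{are graphs with $|\phi|\le1$ and uniformly bounded $C^{1,1/2}$ norm.}
\end{gathered}
\end{equation}

We call $w\in H^1(\Sigma)$ \emph{admissible} if $w\ge0$ and $qw=0$ a.e. For admissible $w$, put $\xi=w/J$. The second variation formula reads
\begin{equation}\label{second}
Q(w)=\int_{\partial A}|\nabla\xi|^2-(|\mathrm{II}|^2-\partial_\nu f)\,\xi^2 ,
\end{equation}
where $\nu$ is the inner normal and $\mathrm{II}$ is the second fundamental form. Indeed, for smooth $\phi$ and arbitrary $w$ the two sides differ by $-\int_\Sigma q\dv(w^2X)$, where $X$ is the tangential part of $\partial_r$. This identity extends to $\phi\in W^{2,p}$ by approximation, and the extra term vanishes if $qw=0$.

If $w$ is admissible, so is $w_s=\min\{w,s^{-1/2}\}$. Taylor's formula and dominated convergence give
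\begin{equation}\label{taylor}
\Phi_f(\phi+sw_s)=\Phi_f(\phi)+\tfrac12s^2Q(w)+o(s^2)\qquad\text{as }s\to0^+ .
\end{equation}

Finally, a \emph{classical flow} is a function $\psi\in C([0,\tau];C^1(\Sigma))$ such that $\psi_t$ and $\nabla^2\psi$ are locally H\"older continuous for $t>0$, the function $q_f[\psi]$ is positive and bounded, and
\begin{equation}\label{flow}
q_f[\psi]\,\psi_t=J(y,\psi,\nabla\psi).
\end{equation}
This is the motion with normal speed $1/(f-H)$. Its \emph{arrival time} $\omega$ is defined by $\omega(y,\psi(y,t))=t$. It is $C^1$ in the swept region, with $|\nabla\omega|=q$. The field $\zeta=\nabla\omega/|\nabla\omega|$ is continuous up to the boundary of that region and satisfies $-\dv\zeta+|\nabla\omega|=f$ in distributions, as one checks by mollifying $\psi$.

\section{Main results}\label{sec:main}

For $f\in\X$ the solution to \eqref{P} is Lipschitz in $\overline\Omega$ (Lemma~\ref{lem:lip}). The structure we are after is the following.

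\begin{defin}\label{def:pc}
The solution $u$ is \emph{piecewise classical} if there are $c>0$ and finitely many levels $0=t_0<\dots<t_m=\max u$ such that, for $i=1,\dots,m$:
\begin{enumerate}[(i)]
\item the set $\{u=t_i\}$ has positive volume;
\item in $\{t_{i-1}<u<t_i\}$ the function $u$ is $C^1$, its level sets are closed $C^2$ hypersurfaces, and
\[
|\nabla u|=f-H\ge c\sqrt{u-t_{i-1}} .
\]
\end{enumerate}
\end{defin}

\subsection{Generic regularity}

\begin{theorem}\label{th:main}
There is an open and dense set $\G\subset\X$ such that the solution to \eqref{P} is piecewise classical for every $f\in\G$. The number $m$ is locally bounded on $\G$. If $f\in\G$ is $C^\infty$, then $u$ is $C^\infty$ in each set $\{t_{i-1}<u<t_i\}$.
\end{theorem}

Since $\G$ is open and dense, every datum in $\X$ is a $C^1$ limit of smooth data in $\G$.

If $u$ solves \eqref{Pg} in the sense of \cite{MA}, then $\Gamma(u)$ solves \eqref{P} by \cite[Proposition 7.1]{MA}. Moreover, $\Gamma$ is a $C^1$ diffeomorphism of $(0,\infty)$ onto its image. Hence the same set $\G$ works for every $g$.

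\begin{corollary}
Let $f\in\G$, and let $g\colon(0,\infty)\to(0,\infty)$ be continuous and integrable near zero. Any solution to \eqref{Pg} has finitely many plateaus. At every other positive level it is $C^1$ with nonvanishing gradient, the level set is $C^2$, and $g(u)|\nabla u|=f-H$.
\end{corollary}

\subsection{A regularity criterion}

The set $\G$ has an explicit description.

\begin{defin}
Let $f\in\X$, let $u$ be the solution to \eqref{P}, and let $t\ge0$. A \emph{state of level $t$} is a minimizer of $\Phi_f$ in $\{u\ge t\}$.
\end{defin}

We will see that the states belong to some $\K_\Lambda$ and satisfy $q\ge0$. If $t>0$ and $|\{u=t\}|=0$, the only state is $\{u>t\}$. At a plateau, the states are the positions before and after the jump, and possibly some intermediate sets.

\begin{defin}
A nonempty set $A\in\K_\Lambda$ with $q=f-H\ge0$ is \emph{degenerate} for $f$ if there is an admissible $w\ne0$ with $Q(w)\le0$. Otherwise, and also if $A$ is empty, it is \emph{nondegenerate}. We denote by $\G$ the set of $f\in\X$ all of whose states are nondegenerate.
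\end{defin}

By \eqref{second}, this notion does not depend on the chart. It says that the part of $\partial A$ where $H=f$ is strictly stable. Theorem~\ref{th:main} follows from the next two results.

\begin{theorem}\label{th:crit}
If $f\in\G$, the solution to \eqref{P} is piecewise classical. If $f$ is also $C^\infty$, then $u$ is $C^\infty$ in each set $\{t_{i-1}<u<t_i\}$.
\end{theorem}

\begin{theorem}\label{th:gen}
The set $\G$ is open and dense in $\X$, and $m$ is locally bounded on $\G$.
\end{theorem}

\section{Basic properties of the states}\label{sec:states}

The first two lemmas adapt to our problem the elliptic regularization and the minimizing hull property of \cite{HI1}.

\begin{lemma}\label{lem:lip}
For $f\in\X$, the solution $u$ is Lipschitz, with a constant controlled by $\Omega$ and $\|f\|_{C^1}$. If $f_n\to f$ in $\X$, then $u_n\to u$ uniformly and $|\nabla u_n|\to|\nabla u|$ weakly* in $L^\infty(\Omega)$.
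\end{lemma}

\begin{proof}
Take smooth $f_\eps\to f$ in $\X$. For $\eps\in(0,1)$ and $\lambda\in[0,1]$, consider
\[
-\dv\frac{\nabla U}{W}+e^U(W-\eps)=\lambda f_\eps\ \text{ in }\Omega,\qquad U=0\ \text{ on }\partial\Omega,
\]
where $W=\sqrt{\eps^2+|\nabla U|^2}$. Zero is a subsolution. If $B_R(y_0)$ is an exterior tangent ball, then $L(|x-y_0|-R)$ is a supersolution for $L\ge1+\max f_\eps+(N-1)/R$. So $U\ge0$, and both $U$ and its gradient on $\partial\Omega$ are bounded.

Put $a^{ij}=W^{-1}(\delta_{ij}-U_iU_j/W^2)$. Differentiating the equation along $\nabla U$ gives
\[
-\partial_i(Wa^{ij}W_j)+a^{ij}U_{il}U_{jl}+e^U\nabla U\cdot\nabla W+e^U(W-\eps)|\nabla U|^2=\lambda\nabla f_\eps\cdot\nabla U .
\]
At an interior maximum of $W$ it follows that $(W-\eps)|\nabla U|\le|\nabla f_\eps|$. Hence $\|U\|_{C^1}\le C$, uniformly in $\eps$ and $\lambda$. The linearized operator has a nonnegative zero order coefficient. The continuity method and the estimates of \cite[Chapter 13]{GT} therefore give a smooth solution $U_\eps$ for $\lambda=1$.

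Along a subsequence, $U_\eps\to U$ uniformly and $z_\eps=\nabla U_\eps/W_\eps\to z$ weakly*. Since $\dv z_\eps$ is bounded, an integration by parts shows that $z_\eps\cdot\nabla U_\eps\to z\cdot\nabla U$ weakly*. As $|W_\eps-z_\eps\cdot\nabla U_\eps|\le\eps$, also $W_\eps\to z\cdot\nabla U$ weakly*. Lower semicontinuity gives $|\nabla U|\le z\cdot\nabla U$, and so equality holds. Thus $e^U-1$ solves \eqref{P}, and it equals $u$ by Theorem~\ref{th:wp}. The same limit argument, applied to $(u_n,z_n)$, proves the last assertion.
\end{proof}

\begin{lemma}\label{lem:states}
Let $f\in\X$ and put $\Psi(B)=\Phi_f(B)+\int_B|\nabla u|$.
\begin{enumerate}[(i)]
\item A set $A$ is a state of level $t$ if and only if $\Psi(A)=0$ and $\{u>t\}\subset A\subset\{u\ge t\}$. The set $\{u>t\}$ is a state for $t\ge0$, and $\{u\ge t\}$ is a state for $t>0$.
\item There is $\Lambda$, controlled by $\Omega$ and $\|f\|_{C^1}$, such that every state $A$ belongs to $\K_\Lambda$ and satisfies $0\le q\le2\Lambda$. The inner normal trace on $\partial A$ of the restriction of $z$ to $A$ equals $1$.
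\item Let $f_n\to f$ in $\X$ and $t_n\to t$, and let $A_n$ be a state of level $t_n$ for $f_n$. Then a subsequence of $A_n$ converges to a state of level $t$ for $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $B\subset\Omega$ we have $\Psi(B)=P(B)+\int_B\dv z\ge0$. By \eqref{level} and lower semicontinuity, $\Psi$ vanishes on the two kinds of superlevel sets in (i). Any $B$ with $\Psi(B)=0$ minimizes $\Phi_{f-|\nabla u|}$ in $\Omega$. So it belongs to $\K_\Lambda$ by \eqref{obst}, and the Green formula shows that the inner normal trace of $z$ on $\partial B$ is $1$.

For $B\subset\{u\ge t\}$,
\[
\Phi_f(B)=\Psi(B)-\int_B|\nabla u|\ge-\int_{\{u>t\}}|\nabla u|=\Phi_f(\{u>t\}).
\]
Equality holds if and only if $\Psi(B)=0$ and $\nabla u=0$ a.e. in $\{u>t\}\setminus B$. Suppose this is the case, and put $\xi=(u-t)^+$. Then $\int_\Omega\dv(\xi z)=0$ and $\int_B\dv(\xi z)=-\int_{\partial B}\xi\le0$, while $\dv(\xi z)=-\xi f$ a.e. in $\Omega\setminus B$. Hence $\xi=0$ outside $B$, and (i) follows.

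Inward variations give $q\ge0$, which completes (ii). Assertion (iii) follows from the characterization in (i), the compactness of $\K_\Lambda$ and Lemma~\ref{lem:lip}.
\end{proof}

By (i), the states of level $s$ converge to $\{u\ge t\}$ as $s\uparrow t$, and to $\{u>t\}$ as $s\downarrow t$. The next lemma tells us when a change of the datum leaves the past of the flow untouched. It also identifies classical flows with the solution.

\begin{lemma}\label{lem:glue}
Let $A$ be a nonempty state of level $t$ for $f\in\X$. Let either $B=A$ and $s=0$, or let $B$ be the position at time $s$ of a classical flow starting from $A$, with arrival time $\omega$. Suppose that $\tilde f\in\X$ equals $f$ outside $B$, and that $B$ is a minimizer of $\Phi_{\tilde f}$ in $B$. Then the solution $\tilde u$ with datum $\tilde f$ satisfies
\[
\tilde u=u\ \text{ in }\Omega\setminus A,\qquad\tilde u=t+\omega\ \text{ in }A\setminus B,\qquad\tilde u\ge t+s\ \text{ in }B .
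\]
If $B=A$, the data $f$ and $\tilde f$ have the same states of level less than $t$.
\end{lemma}

\begin{proof}
Let $u'$ be the solution in $B$ with datum $\tilde f$, and let $z'$ be its vector field. By \eqref{level} and the minimality of $B$, we have $\Phi_{\tilde f}(B)\le-|Du'|(B)$. This means that $P(B)\le-\int_B\dv z'$. Hence the inner normal trace of $z'$ on $\partial B$ is $1$.

Now glue the pairs $(u,z)$ in $\Omega\setminus A$, $(t+\omega,\zeta)$ in $A\setminus B$ and $(t+s+u',z')$ in $B$. The traces of the functions and the normal traces of the fields agree on the interfaces. Neither the gradient nor the divergence therefore charges the interfaces, and the glued pair is a solution with datum $\tilde f$. It equals $\tilde u$ by Theorem~\ref{th:wp}.

If $B=A$, then $\int_A(\tilde f-|\nabla\tilde u|)=P(A)=\int_A(f-|\nabla u|)$. So $\Psi$ is unchanged on the sets containing $A$, and Lemma~\ref{lem:states}(i) gives the last claim.
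\end{proof}

\section{Proof of the regularity criterion}\label{sec:reg}

In the first two subsections, $\phi_0$ is a nonempty nondegenerate state for $f$, written in a chart. We put $M=2\Lambda+2$ and $\U_\varrho=\{\phi:\|\phi-\phi_0\|_{C^1}\le\varrho\}$.

\subsection{Coercivity}

\begin{lemma}\label{lem:coer}
There are $\varrho,c,C>0$ with the following property. Let $\|\tilde f-f\|_{C^1}\le\varrho$ and $\phi\in\U_\varrho$, and assume that $q=q_{\tilde f}[\phi]$ satisfies $0\le q\le M$. Then the corresponding form satisfies
\begin{equation}\label{coer}
Q(w)\ge c\|w\|_{H^1}^2-C\Big(\int_\Sigma qw\Big)^2\qquad\text{for all }0\le w\in H^1(\Sigma).
\end{equation}
If moreover $w\ge0$ and $\phi+w\in\U_\varrho$, then
\begin{equation}\label{strict}
\Phi_{\tilde f}(\phi+w)-\Phi_{\tilde f}(\phi)\ge\tfrac c4\|w\|_{H^1}^2 .
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{coer} fails, there are $f_n\to f$ and $\phi_n\to\phi_0$ in $C^1$, and $w_n\ge0$ with $\|w_n\|_{H^1}=1$, such that
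\[
Q_n(w_n)+n\Big(\int q_nw_n\Big)^2\le\frac1n .
\]
In particular $\int q_nw_n\to0$. Along a subsequence, $w_n\to w$ weakly in $H^1$ and strongly in $L^2$. We have $w\ne0$, because $Q_n(w_n)\ge c_1-C_1\|w_n\|_2^2$. Since $q_n\to q_f[\phi_0]$ weakly* in $L^\infty$, the function $w$ is admissible for $\phi_0$. Lower semicontinuity gives $Q(w)\le0$, a contradiction.

The left side of \eqref{strict} equals $\int qw+\frac12Q(w)+o(1)\|w\|_{H^1}^2$, uniformly as $\varrho\to0$. For small $\varrho$ we also have $C\int qw\le1$. Hence \eqref{strict} follows from \eqref{coer}.
\end{proof}

\subsection{Smoothing of nondegenerate states}

The next estimate has the same form as the one proved in \cite{HI2} for star-shaped hypersurfaces. Here \eqref{coer} replaces star-shapedness.

\begin{proposition}\label{prop:flow}
There are $\tau,c>0$ such that every state $\phi_1\in\U_{\varrho/4}$ for $f$ is the initial position of a classical flow $\psi$ on $[0,\tau]$ with
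\[
\psi(t)\in\U_{\varrho/2},\qquad c\sqrt t\le q_f[\psi(t)]\le M .
\]
If $f$ is smooth, then $\psi$ is smooth for $t>0$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Approximation.

Mollify $\phi_1$ at scale $1/n$ in local coordinates, and patch the results with a partition of unity. This gives smooth functions $\phi^n\to\phi_1$ in $C^1$. The operator $q_f$ is quasilinear and $\phi_1\in C^{1,1/2}\cap W^{2,p}$. So $q_f[\phi^n]$ differs from the corresponding average of $q_f[\phi_1]$ by at most
\[
Cn^{-1/2+(N-1)/p}+o(1),
\]
which tends to zero if $p$ is large. Mollifying $f$ and adding small constants, we find smooth $f_n\to f$ in $C^1$ with $0<q_{f_n}[\phi^n]\le M-1$.

Equation \eqref{flow} is parabolic where $q>0$. Hence it has a smooth local solution $\psi$ with data $f_n$ and $\phi^n$. We estimate $\psi$, uniformly in $n$, as long as $\psi(t)\in\U_\varrho$ and $t\le\tau\le1$.

In the normal parametrization, with $V=1/q$, one has
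\[
\partial_tq=-\Delta V-|\mathrm{II}|^2V+V\partial_\nu f_n .
\]
At a spatial maximum of $q$ this gives $q\,\partial_tq\le|\nabla f_n|$. Thus $q\le M$ if $\tau$ is small. Consequently $v=\psi_t=J/q$ is bounded below by a positive constant, $\psi(t)$ is bounded in every $W^{2,p}$, and \eqref{coer} applies.

\smallskip
\textbf{Step 2.} An estimate for a small power of the speed.

For $k>0$, put $Y_k=\int_\Sigma Jv^k$ and $w=v^{1+k/2}$. We have $\int\xi\,\partial_tq=Q(v,\xi)$, where $Q(\cdot,\cdot)$ is the symmetric bilinear form of $Q$. Since $Y_k=\int J^{k+1}q^{-k}$, it follows that
\[
Y_k'=-kQ(v,v^{k+1})+(k+1)\int v^k\partial_tJ .
\]
In terms of $w$, this is
\begin{equation}\label{Yk}
Y_k'=-kQ(w)+\frac{k^3}{(k+2)^2}\int J_{pp}\nabla w\cdot\nabla w+(k+1)\int v^k\partial_tJ ,
\end{equation}
and $|v^k\partial_tJ|\le C(v^{k+1}+v^{k/2}|\nabla w|)$.

Fix $k=k_0$ so small that the second term in \eqref{Yk} is absorbed by half of the coercive term in \eqref{coer}. Since $qw=Jv^{k_0/2}$, Young's inequality yields
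\[
Y_{k_0}'\le-c\int v^{k_0+2}+C\le-c'\,Y_{k_0}^{1+2/k_0}+C .
\]
Writing $y_k=Y_k^{1/k}$, we obtain $y_{k_0}(t)\le Ct^{-1/2}$, whatever the initial value is.

\smallskip
\textbf{Step 3.} Moser iteration.

Let $k\ge2k_0$. The terms in \eqref{Yk} that are quadratic in $\nabla w$ add up to
\[
-\frac{4k(k+1)}{(k+2)^2}\int J_{pp}\nabla w\cdot\nabla w .
\]
As $v$ is bounded below, we get $Y_k'+c\|\nabla w\|_2^2\le Ck^2\|w\|_2^2$. The Sobolev and H\"older inequalities give
\[
\|w\|_2^2\le\gamma\|\nabla w\|_2^2+C\gamma^{-b}\|w\|_{\theta}^2,\qquad0<\gamma\le1,
\]
with $b$ and $C$ independent of $\theta\in[k_0/(k_0+1),1]$. We take $\theta=k/(k+2)$ and $\gamma$ of order $k^{-3}$. For some $b'$ we obtain
\[
ky_k^{k-1}y_k'+ck^3y_k^{k+2}\le(Ck)^{b'}y_{k/2}^{k+2}.
\]
Suppose that $y_{k/2}\le\mu$ on $[s,t]$. After enlarging $C$, we have $y_k'\le-\frac c2k^2y_k^3$ whenever $y_k\ge(Ck)^{b'/k}\mu$. Therefore
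\[
y_k(s')\le\max\big\{(Ck)^{b'/k}\mu,\ (ck^2(s'-s))^{-1/2}\big\}\qquad\text{for }s<s'\le t .
\]
We iterate with $k=2^ik_0$ and the times $s_i=t(1-4^{-i}/2)$. The product of the factors $(Ck)^{b'/k}$ converges, and $k^2(s_i-s_{i-1})=\frac32k_0^2t$. Hence $\sup v(t)\le Ct^{-1/2}$, that is, $q\ge c\sqrt t$.

\smallskip
\textbf{Step 4.} Conclusion.

Step 3 gives $|\psi(t)-\psi(0)|\le C\sqrt t$. Interpolating with the $C^{1,1/2}$ bound, we get $\|\psi(t)-\psi(0)\|_{C^1}\le Ct^{1/6}$. So $\psi$ stays in $\U_{\varrho/2}$ if $\tau$ is small and $n$ is large. In the graph parametrization,
\[
\partial_tq=-\dv(J_{pp}\nabla v+vJ_{pr})+J_{pr}\cdot\nabla v+(J_{rr}+\partial_rf_n)v,
\]
and $\nabla v=-Jq^{-2}\nabla q+q^{-1}\nabla(J(y,\psi,\nabla\psi))$. Away from $t=0$ this is a uniformly parabolic equation for $q$ in divergence form. Its lower order terms are bounded in $L^\infty_tL^p_y$ for every finite $p$. By \cite[Chapter III, Theorem 10.1]{LSU}, $q$ is H\"older continuous, uniformly in $n$.

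Then \eqref{flow}, the elliptic Schauder estimates and interpolation give uniform H\"older bounds for $\psi_t$ and $\nabla^2\psi$. For fixed $n$, the parabolic Schauder estimates bound all derivatives, so the flow exists up to time $\tau$. We now let $n\to\infty$ along a subsequence. If $f$ is smooth, the same bootstrap applies to the limit.
\end{proof}

\subsection{Identification with the solution}

We say that $u$ is \emph{classical} on an interval of levels if there it is the arrival time of a classical flow, up to an additive constant.

\begin{lemma}\label{lem:local}
Let $f\in\X$.
\begin{enumerate}[(i)]
\item Let $t^*\ge0$, and suppose that $\{u>t^*\}$ is nonempty and nondegenerate. Then $u$ is classical on some interval $(t^*,t^*+\eps)$, and there $|\nabla u|\ge c\sqrt{u-t^*}$.
\item Let $t^*>0$, and suppose that $A=\{u\ge t^*\}$ is nonempty and nondegenerate. Then $u$ is classical on some interval $(t^*-\eps,t^*)$, and there $|\nabla u|\ge c$. Moreover, $\partial A$ is $C^2$ with $q>0$. If $|\{u=t^*\}|=0$, then $u$ is classical near $t^*$.
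\end{enumerate}
\end{lemma}

\begin{proof}
In each case we take as $\phi_0$ the state in the statement. We first prove a version of the smooth start lemma of \cite{HI1}.

\emph{Claim.} Let $B_s$ be a classical flow in $\U_{\varrho/2}$ with $q\le M$ and $B_0=\{u>t\}$. Then $u=t+\omega$ in $B_0\setminus B_s$ and $u\ge t+s$ in $B_s$, for small $s>0$.

For $B\subset B_0$, the divergence theorem applied to $\zeta$ in $B\setminus B_s$ gives
\[
P(B\cap B_s)\le P(B)+\|\dv\zeta\|_\infty|B\setminus B_s| .
\]
Since $B_0$ is a $\Lambda$-obstacle, all the $B_s$ are $\Lambda'$-obstacles for a fixed $\Lambda'\ge\Lambda$. Let $B_s'\in\K_{\Lambda'}$ be a minimizer of $\Phi_f$ in $B_s$. Any limit $B'$ of these sets as $s\to0$ satisfies $B'\subset B_0$ and $\Phi_f(B')\le\Phi_f(B_0)$. Thus $B'$ is a state of level $t$, and $B'=B_0$ by Lemma~\ref{lem:states}(i). So $B_s'\in\U_\varrho$ for small $s$, and \eqref{strict} forces $B_s'=B_s$. Lemma~\ref{lem:glue} with $\tilde f=f$ proves the claim.

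Assertion (i) follows from the claim and Proposition~\ref{prop:flow}.

For (ii), choose $t_1\in(0,t^*)$ with $t^*-t_1<\tau$ such that all states with level in $[t_1,t^*)$ lie in $\U_{\varrho/4}$. By \eqref{strict}, none of these levels is a plateau. Let $B_s$ be the flow from $\{u>t_1\}$ given by Proposition~\ref{prop:flow}. Suppose that $B_s=\{u>t_1+s\}$ for all $s<s_0$, and that $t_1+s_0$ is not a plateau. The equality then holds at $s_0$ by continuity, and beyond $s_0$ by the claim. Hence it holds for all $s<t^*-t_1$, and $A=B_{t^*-t_1}$. It continues past this time if $t^*$ is not a plateau.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
We may assume that $\max u>0$. The set $\{u=\max u\}$ is a limit of nonempty elements of $\K_\Lambda$, so it has positive volume. By Lemma~\ref{lem:local}, every level in $[0,\max u]$ has a punctured neighbourhood on which $u$ is classical. Moreover, $u$ is classical near every positive level that is not a plateau. By compactness there are finitely many plateaus. The lower bound for $|\nabla u|$ and the smoothness follow from Lemma~\ref{lem:local} and Proposition~\ref{prop:flow}.
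\end{proof}

\section{Proof of the genericity theorem}\label{sec:gen}

We call a pair $(f,t)\in\X\times[0,\infty)$ \emph{good} if all the states for $f$ of level at most $t$ are nondegenerate. If $(f,t)$ is good and $\{u>t\}$ is empty, then $f\in\G$.

\subsection{Openness and two static perturbations}

\begin{lemma}\label{lem:open}
The set of good pairs is open. The set $\G$ is open, and $m$ is locally bounded on it.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:states}(iii) and \eqref{coer}, a limit of degenerate states is a degenerate state. This proves both openness statements.

Suppose that $f_n\to f\in\G$ and that the solutions $u_n$ have plateaus at levels $t_n>0$ whose volumes tend to zero. Along a subsequence, $\{u_n\ge t_n\}$ and $\{u_n>t_n\}$ converge to the same nonempty state for $f$. They have the same value of $\Phi_{f_n}$, which contradicts \eqref{strict}. So, near $f$, the volume of a plateau at a positive level is bounded below.
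\end{proof}

The level zero is handled by a classical concavity argument.

\begin{lemma}\label{lem:zero}
For $f\in\X$ and almost every $\lambda>0$, the pair $(f+\lambda,0)$ is good.
\end{lemma}

\begin{proof}
The function $e(\lambda)=\min_{B\subset\Omega}\Phi_{f+\lambda}(B)$ is concave, so it has a second order expansion at almost every $\lambda$. Fix such a $\lambda$ and a minimizer $A$. Then $e'(\lambda)=-|A|$ and
\[
e(\lambda-h)\ge e(\lambda)+h|A|-Ch^2\qquad\text{for small }h>0 .
\]
If $A$ is degenerate, \eqref{taylor} gives sets $A_s\subset A$ with $|A\setminus A_s|\ge cs$ and $\Phi_{f+\lambda}(A_s)\le e(\lambda)+o(s^2)$. Hence
\[
e(\lambda-h)\le e(\lambda)+h|A|-chs+o(s^2).
\]
The choice $s=Kh$ with $cK>C$ gives a contradiction.
\end{proof}

The second perturbation makes the end position of a given jump nondegenerate.

\begin{lemma}\label{lem:land}
Let $f\in\X$, and let $A\Subset\Omega$ be an element of $\K_\Lambda$ with $q>0$ on $\partial A$. Suppose that $A$ and $B\subsetneq A$ are minimizers of $\Phi_f$ in $A$, and that no minimizer lies strictly between them. Then there is $\tilde f\in\X$, arbitrarily close to $f$ and equal to $f$ outside $A$, such that $A$ and $B$ are the only minimizers of $\Phi_{\tilde f}$ in $A$. Both sets are nondegenerate for $\tilde f$.
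\end{lemma}

\begin{proof}
First add to $f$ a small smooth function that is positive in $B$ and zero elsewhere. By \eqref{shift}, $A$ and $B$ become the only minimizers. We still call the new datum $f$. The set $A$ is nondegenerate because $q>0$. If $B$ is empty we are done.

Otherwise, write $B$ as a graph $\phi$ in a chart of its own. By \eqref{taylor}, $Q(w)\ge0$ for every admissible $w$. The mean curvatures of $A$ and $B$ agree a.e. on $\partial A\cap\partial B$, so admissible functions vanish a.e. there. The admissible $w$ with $Q(w)=0$ and $\|w\|_2=1$ form a compact subset of $L^2$. Hence there is $0\le\beta\in C_c^\infty(A\cap\mathcal N)$ such that $\int_\Sigma\beta(y,\phi)w^2>0$ for all of them. Put
\[
\Pi=\beta(y,r)\,(r-\phi(y))^2,\qquad\tilde f=f+\eta\,\partial_r\Pi .
\]
Then $\tilde f\in\X$ for small $\eta>0$. On $\partial B$ the function $q$ is unchanged, while $Q(w)$ increases by $2\eta\int\beta(y,\phi)w^2$. So $B$ is nondegenerate for $\tilde f$.

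As $\eta\to0$, the minimizers of $\Phi_{\tilde f}$ in $A$ approach $A$ or $B$. Those near $A$ contain the support of $\beta$, and on such sets $\Phi_{\tilde f}=\Phi_f$. Those near $B$ are graphs $\phi'$, and
\[
\Phi_{\tilde f}(\phi')=\Phi_f(\phi')+\eta\int_\Sigma\Pi(y,\phi')\ge\Phi_f(\phi'),
\]
with equality for $\phi'=\phi$. Thus, for small $\eta$, the minimizers are exactly $A$ and $B$.
\end{proof}

\subsection{Stiff sets}\label{sub:stiff}

Fix an open ball $\mathcal B\subset\X$. Take $\Lambda\ge1+\sup_{\mathcal B}\|f\|_\infty$ such that Lemma~\ref{lem:states}(ii) holds throughout $\mathcal B$, and take $\delta$ as in \eqref{delta}.

In this subsection we also fix a \emph{smooth} $f\in\mathcal B$, a nonempty $A_*\in\K_\Lambda$ with $A_*\Subset\Omega$, and the chart of $A_*$ given by \eqref{delta}. A set $A\in\K_\Lambda$ is \emph{close} if $A\subset A_*$ and $|A_*\setminus A|\le\delta$. Close sets are graphs with $|\phi|\le1$.

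Let $\vartheta(r)$ be a smooth function with values in $[0,1]$, equal to $1$ for $r\le2$ and to $0$ near $r=3$. Put
\[
a=2+\frac1{N+3}.
\]
For a close set $A$ with graph $\phi$, define
\[
K_A=a\,\vartheta(r)\,(r-\phi(y))_+^{a-1},\qquad L_A=2\,\vartheta(r)\,(r-\phi(y))_+
\]
in $\mathcal N$, and extend these functions by zero. The functions $K_A$ are bounded in $C^1$. Below, $\eps>0$ is so small that $\eps(K_A+L_A)\le1$.

\begin{defin}
Let $\hat f\in\mathcal B$ and let $A$ be close. We say that $A$ is \emph{$\kappa$-stiff} for $\hat f$ if it is a minimizer of $\Phi_{\hat f-\kappa K_A}$ in $A$. In that case, any other minimizer is called a \emph{tie}. The pair $(\hat f,A)$ is \emph{adapted} if $q_{\hat f}\ge0$ on $\partial A$ and $\hat f-f$ is concave in $r$ for $\phi(y)\le r\le2$.
\end{defin}

On nearby graphs, stiffness means that $\Phi_{\hat f}(\phi+w)-\Phi_{\hat f}(\phi)\ge\kappa\int w^a$ for $w\ge0$. The exponent $a$ is larger than $2$, but smaller than the order of the Taylor remainder of the area. This is what rules out small ties.

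\begin{lemma}\label{lem:gap}
There is $\eta>0$, depending on $\eps$ and on the objects fixed above, with the following property. Let $(\hat f,A)$ be adapted, $\kappa\in[\eps/4,\eps]$ and $\lambda\in[0,\eps]$. Then every minimizer $B\ne A$ of $\Phi_{\hat f-\kappa K_A-\lambda L_A}$ in $A$ satisfies $|A\setminus B|\ge\eta$.
\end{lemma}

\begin{proof}
Assume that $|A\setminus B|$ is small. By \eqref{obst} and \eqref{delta}, $B$ is a graph $\phi+w$, with $w\ge0$ bounded in $C^{1,1/2}$. By interpolation,
\[
\|w\|_{C^1}\le C\|w\|_2^{1/(N+2)},
\]
and this quantity is small. For $\mu\in[0,2]$ put
\[
\theta(\mu)=\Phi_{\hat f}(\phi+\mu w)-\Phi_{\hat f}(\phi)-\kappa\mu^a\int w^a-\lambda\mu^2\int w^2 .
\]
Minimality gives $\theta(1)\le0$ and $\theta(1)\le\theta(2)$. Since $q\ge0$ and $J_{pp}$ is positive definite, the first inequality implies $\|w\|_{H^1}\le C\|w\|_2$. The two inequalities together give $\theta(2)-4\theta(1)\ge0$.

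In this combination the quadratic terms cancel. The function $\Phi_f(\phi+\mu w)-\Phi_f(\phi)$ contributes
\[
-2\int q_f[\phi]\,w+O(\|w\|_{C^1}\|w\|_{H^1}^2),
\]
because $J$ and $f$ are smooth. Let $p(y,\rho)=(\hat f-f)(y,\phi(y)+\rho)$, which is concave in $\rho$. Its contribution is
\[
\int_\Sigma\int_0^{w}\big(2p(y,2\rho)-4p(y,\rho)\big)\,d\rho\,dy\le-2\int_\Sigma p(y,0)\,w .
\]
The first order terms add up to $-2\int q_{\hat f}[\phi]\,w\le0$. Therefore
\[
c\,\eps\|w\|_2^a\le(2^a-4)\kappa\int w^a\le C\|w\|_2^{2+1/(N+2)} .
\]
Since $a<2+1/(N+2)$, the norm $\|w\|_2$ is bounded below. Hence so is $|A\setminus B|=\int w$.
\end{proof}

\begin{lemma}\label{lem:stiff}
Let $A$ be $\kappa$-stiff for $\hat f$, with $0<\kappa\le\eps$.
\begin{enumerate}[(i)]
\item For $0\le\kappa'<\kappa$, the set $A$ is the only minimizer of $\Phi_{\hat f-\kappa'K_A}$ in $A$.
\item If $(\hat f,A)$ is adapted and $\kappa\ge\eps/2$, then $A$ is nondegenerate for $\hat f$.
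\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{shift}, any minimizer $B$ satisfies $\int_{A\setminus B}K_A=0$ and $\Phi_{\hat f}(B)=\Phi_{\hat f}(A)$. The first equality shows that $A\setminus B$ stays away from $\partial A$, so $P(B)=P(A)+P(A\setminus B)$. As $\hat f>0$, the second equality gives $B=A$.

(ii) Suppose that $A$ is degenerate. By \eqref{taylor}, for every $\lambda>0$ the set $A$ fails to minimize $\Phi_{\hat f-\lambda L_A}$ in $A$. It therefore also fails to minimize $\Phi_{\hat f-\frac\kappa2K_A-\lambda L_A}$. By Lemma~\ref{lem:gap}, a minimizer $B_\lambda$ of the latter functional satisfies $|A\setminus B_\lambda|\ge\eta$. Letting $\lambda\to0$, we contradict (i) with $\kappa'=\kappa/2$.
\end{proof}

If $A$ has a tie, subtracting $\kappa K_A$ from the datum would force a jump. We cannot afford to do this repeatedly, since the functions $K_A$ overlap and the number of repetitions is not controlled. We replace $K_A$ by a function that produces the same jump and is summable.

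Fix a smooth $\chi\colon\R\to[0,1]$ with $\chi(s)=0$ for $s\le\frac12$ and $\chi(s)=1$ for $s\ge\frac34$. Let $\Theta(s)=\chi(s)(1+a\log s)$, understood as $0$ for $s\le\frac12$. For $\rho\in\R$ and $w>0$ define
\[
\Pi(\rho,w)=w^a\,\Theta(\rho/w),\qquad\pi=\partial_\rho\Pi ,
\]
and put $\Pi=\pi=0$ for $w=0$. The function $\pi$ is $C^1$ on $\R\times[0,\infty)$, is homogeneous of degree $a-1$, and vanishes for $\rho\le w/2$. Since $1+a\log s\le s^a$,
\begin{equation}\label{Pi1}
\Pi(\rho,w)\le\rho^a\quad\text{for }\rho\ge0,\qquad\Pi(w,w)=w^a .
\end{equation}
For $\rho\ge w>0$ we have $\pi=aw^a/\rho$. Hence $-\pi$ is concave in $\rho$ in this range, and
\begin{equation}\label{Pi2}
\pi(\rho,w)+a(\rho-w)^{a-1}\le a\rho^{a-1}\qquad\text{for }\rho\ge w .
\end{equation}

\begin{lemma}\label{lem:replace}
Let $A$ be $\kappa$-stiff for $\hat f$, and let $B$ be a tie of maximal volume. Suppose that $B$ is close, and let $\phi$ and $\phi+w$ be the graphs of $A$ and $B$. Suppose also that
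\[
\tilde f=\hat f-\kappa\,\vartheta(r)\,\pi(r-\phi(y),w(y))
\]
belongs to $\mathcal B$. Then $B$ is $\kappa$-stiff for $\tilde f$, and $A$ and $B$ are the only minimizers of $\Phi_{\tilde f}$ in $A$.
\end{lemma}

\begin{proof}
The set $B$ is a minimizer of $\Phi_{\hat f-\kappa K_A}$ in $B$. By \eqref{Pi2}, we have $\tilde f-\kappa K_B\ge\hat f-\kappa K_A$ in $B$. So $B$ is $\kappa$-stiff for $\tilde f$ by \eqref{shift}.

Let $B'$ be a minimizer of $\Phi_{\tilde f}$ in $A$. By \eqref{submod}, $\Phi_{\tilde f}(B'\cap B)\le\Phi_{\tilde f}(B)$. Lemma~\ref{lem:stiff}(i) then gives $B\subset B'$. Hence $B'$ is close, and it is a graph $\phi+w'$ with $0\le w'\le w$. By \eqref{Pi1},
\begin{align*}
\Phi_{\tilde f}(B')-\Phi_{\tilde f}(A)&=\Phi_{\hat f}(B')-\Phi_{\hat f}(A)-\kappa\int_\Sigma\Pi(w',w)\\
&\ge\Phi_{\hat f-\kappa K_A}(B')-\Phi_{\hat f-\kappa K_A}(A)\ge0 .
\end{align*}
Both inequalities are equalities for $A$ and for $B$, so these two sets are minimizers. Any other minimizer would be a tie strictly larger than $B$.
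\end{proof}

\begin{lemma}\label{lem:sum}
Let $\phi_1\le\phi_1+w_1\le\phi_2\le\dots\le\phi_j\le\phi_j+w_j$ be graphs of close sets, and let $0\le\kappa_i\le\eps$. Then
\[
\Big\|\sum_{i=1}^j\kappa_i\,\vartheta(r)\,\pi(r-\phi_i,w_i)\Big\|_{C^1}\le C\eps ,
\]
where $C$ is independent of $j$ and $\eps$.
\end{lemma}

\begin{proof}
The gradients of $\phi_i$ and $w_i$ are uniformly bounded. So it suffices to bound the sum of $|\pi|+|\nabla\pi|$ at the points $(\rho_i,w_i(y))$, where $\rho_i=r-\phi_i(y)\le4$.

Fix $(y,r)$. The intervals $I_i=(\phi_i(y),\phi_i(y)+w_i(y))$ are pairwise disjoint. Those that are empty or lie above $r$ contribute nothing. At most one of them contains $r$, and it contributes at most $C$. For each of the others we have $\rho_i\ge w_i$, and
\[
|\pi|+|\nabla\pi|\le Cw_i\,\rho_i^{\,a-3}\le C\int_{I_i}(r-r')^{a-3}\,dr' .
\]
The sum of these integrals is at most $\int_0^4s^{a-3}\,ds$, which is finite because $a>2$.
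\end{proof}

\subsection{Density}

We keep $\mathcal B$, $\Lambda$ and $\delta$ as above. The gain of volume in the next statement does not depend on the size of the perturbation.

\begin{proposition}\label{prop:stage}
Let $(f,t)$ be good, with $f\in\mathcal B$ and $\{u>t\}\ne\emptyset$. Then there is a good pair $(\tilde f,\tilde t)$, with $\tilde f\in\mathcal B$ arbitrarily close to $f$, such that
\[
|\{\tilde u>\tilde t\}|\le|\{u>t\}|-\delta/2 .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} A stiff starting position.

By Lemmas~\ref{lem:lip} and~\ref{lem:open}, we may change $f$ and $t$ slightly so that $f$ is smooth, $t>0$ is not a plateau, and the pair is still good. The set $A_*=\{u>t\}$ remains nonempty, and its volume increases by at most $\delta/2$. It now suffices to reach a good pair with $|\{\tilde u>\tilde t\}|\le|A_*|-\delta$.

We use the notation of Section~\ref{sub:stiff} for these $f$ and $A_*$. The set $A_*$ is the only state of level $t$. Hence the minimizers of $\Phi_{f-\eps K_{A_*}}$ in $A_*$ converge to $A_*$ as $\eps\to0$, and are graphs $\phi+w$. By \eqref{strict},
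\[
\tfrac c4\|w\|_{H^1}^2\le\eps\int w^a\le C\eps\|w\|_2^2 ,
\]
so $w=0$ for small $\eps$. Fix such an $\eps$, as small as we wish. Then $A_*$ is $\eps$-stiff for $f$.

Put $\kappa_j=\eps(1+2^{-j})/2$. Starting from $(f_0,t_0)=(f,t)$, we construct good pairs $(f_j,t_j)$, with solutions $u_j$, such that:
\begin{enumerate}[(a)]
\item $A_j=\{u_j>t_j\}$ is close and $\kappa_j$-stiff for $f_j$;
\item $f-f_j$ is a sum as in Lemma~\ref{lem:sum}, and $\phi_j+w_j$ is the graph of $A_j$ if $j\ge1$.
\end{enumerate}
By Lemma~\ref{lem:sum}, $\|f_j-f\|_{C^1}\le C\eps$. So all these data lie in $\mathcal B$ if $\eps$ is small. By (b) and the concavity of $-\pi$, the pair $(f_j,A)$ is adapted for every close state $A\subset A_j$ of $f_j$.

\smallskip
\textbf{Step 2.} Following the flow until a tie appears.

Suppose that $(f_j,t_j)$ has been constructed, and let $\kappa=\kappa_{j+1}$. Let $T$ be the supremum of the $s\ge t_j$ such that $\{u_j>s'\}$ is close and $\kappa$-stiff for $f_j$ for all $s'\in[t_j,s]$. It is finite, because close sets are nonempty.

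Stiffness is preserved under decreasing limits of close sets, since the boundaries converge in $C^1$. Hence $\{u_j\ge s\}$ is $\kappa$-stiff for every $s\in(t_j,T]$. By Lemma~\ref{lem:stiff}, it is the only state of level $s$ and it is nondegenerate. So $(f_j,T)$ is good, and $A=\{u_j>T\}$ is close and $\kappa$-stiff. If $|A_*\setminus A|=\delta$, the proof is finished.

Otherwise, there are $s_n\downarrow T$ such that the sets $A^n=\{u_j>s_n\}$ are close but not $\kappa$-stiff. Let $B^n$ be a minimizer of $\Phi_{f_j-\kappa K_{A^n}}$ in $A^n$. By Lemma~\ref{lem:gap}, $|A^n\setminus B^n|\ge\eta$. A limit of the sets $B^n$ is therefore a tie for $A$.

Since $\kappa<\kappa_j$, Lemma~\ref{lem:stiff}(i) shows that $A_j$ has no tie with the constant $\kappa$. Hence $T>t_j$ and $A=\{u_j\ge T\}$. By Lemma~\ref{lem:local}(ii), $q>0$ on $\partial A$. By Lemma~\ref{lem:gap} and compactness, there is a tie $B$ of maximal volume, and $|A\setminus B|\ge\eta$.

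\smallskip
\textbf{Step 3.} Forcing the jump.

Suppose first that $B$ is close. Let $f_{j+1}$ be the function $\tilde f$ of Lemma~\ref{lem:replace} with $\hat f=f_j$, and let $t_{j+1}=T$. Then (b) holds, so $f_{j+1}\in\mathcal B$.

We have $f_{j+1}=f_j$ outside $A$, and $A$ is a minimizer of $\Phi_{f_{j+1}}$ in $A$. By Lemma~\ref{lem:glue}, $\{u_{j+1}\ge T\}=A$, and the states of level less than $T$ are unchanged. They are still nondegenerate, because their boundaries do not meet $\overline A$. By Lemma~\ref{lem:replace}, the states of level $T$ are $A$ and $B$. So $A_{j+1}=B$, and (a) holds. The set $A$ is nondegenerate because $q>0$ on $\partial A$. The set $B$ is nondegenerate by Lemma~\ref{lem:stiff}(ii). Thus $(f_{j+1},T)$ is good, and we return to Step 2.

Suppose now that $B$ is not close, so that $|B|<|A_*|-\delta$. Apply Lemma~\ref{lem:land} to the datum $f_j-\kappa K_A$ and the sets $A$ and $B$. We obtain $\tilde f$ with $\|\tilde f-f\|_{C^1}\le C\eps$ and $\tilde f=f_j$ outside $A$. By Lemma~\ref{lem:glue}, as before, $(\tilde f,T)$ is good and $\{\tilde u>T\}=B$. This finishes the proof in this case.

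Each return to Step 2 removes a volume of at least $\eta$, and $\eta$ does not depend on $j$. So the procedure stops after at most $1+\delta/\eta$ rounds. Since $\eps$ can be taken arbitrarily small, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gen}]
By Lemma~\ref{lem:open}, only the density remains to be proved. Let $\mathcal B\subset\X$ be an open ball. Lemma~\ref{lem:zero} gives a good pair $(f,0)$ with $f\in\mathcal B$. We apply Proposition~\ref{prop:stage} repeatedly, staying in $\mathcal B$. The number $\delta$ depends only on $\mathcal B$ and $\Omega$. After at most $2|\Omega|/\delta$ applications we therefore reach a good pair $(f,t)$ with $\{u>t\}$ empty. Then $f\in\G\cap\mathcal B$.
\end{proof}

\section{Additional comments}\label{sec:comments}

\subsection{The genericity assumption cannot be removed}

Let $\Omega=B_3(0)$. Let $Z\subset[0,3]$ be the union of $[0,2]$, the middle-thirds Cantor set of $[2,3]$, and the closed middle third of each gap of that Cantor set. The set $Z$ is closed, so there is a smooth $b\ge0$ that vanishes exactly on $Z$. Let $\sigma$ be smooth and nondecreasing, with $\sigma(r)=r$ near $0$ and $\sigma(r)=1$ for $r\ge2$. With $r=|x|$, define
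\[
u(x)=\int_r^3b(s)\,ds,\qquad z(x)=-\sigma(r)\frac xr,\qquad f(x)=\sigma'(r)+(N-1)\frac{\sigma(r)}r+b(r).
\]
The datum $f$ is smooth and positive. Moreover, $|z|\le1$, $z\cdot\nabla u=|\nabla u|$ and $-\dv z+|\nabla u|=f$, so $u$ is the solution to \eqref{P}. It has infinitely many plateaus. It takes distinct values at distinct points of the Cantor set, so it also has uncountably many critical levels.

\subsection{Open questions}

The $C^1$ topology is the natural one for openness, since the second variation involves $\nabla f$. We do not know whether the smooth data in $\G$ are dense in the $C^\infty$ topology. Our perturbations are concentrated at small scales, and they are not controlled in $C^2$.

We have not treated a factor $h(u)$ on the right-hand side, as in \cite{BOP,MA}, nor dimensions $N\ge8$, where minimizing boundaries may be singular. It would also be interesting to prove the analogue of Theorem~\ref{th:main} for the unforced flow of \cite{HI1}, with the Riemannian metric playing the role of $f$.

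\end{document}
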